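# Adversarial Team Games as 2-player Games without Prescriptions: Polynomial Conversions and Tight Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

A sequential adversarial team game can be turned into a 2-player zero-sum game in which a coordinator prescribes an action for every private state. The resulting game is exponentially large in the number of private states. We show that, up to an arbitrarily small error, this cost disappears whenever the teammates' information is weakly correlated, however much information there is. In our *clone conversion*, the coordinator controls $r$ copies of each member and sees all their observations, but is not told which copies are real. We prove that $r=O(cD/\varepsilon^2)^{L+1}$ copies make the two games $\varepsilon$-equivalent against every opponent. Here $c$ is the length of the team's actions, $D$ measures the dependence among its observations, and $L$ counts public signals of arbitrary size. The number of private states does not appear. In particular, poker with a fixed betting structure has a conversion of polynomial size in the deck, for arbitrary payoffs. We also determine the complexity of approximating the equilibrium. For fixed team size, $D$, $L$ and small $\varepsilon$, time $\exp(\Theta(\log^{L+1}N))$ suffices on trees with $N$ nodes, and is necessary under Gap-ETH.

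## 1 Introduction

Large 2-player zero-sum (*2p0s*) games are solved by combining abstraction, no-regret learning and subgame solving. These tools rely on perfect recall. A team whose members cannot share their observations lacks this property.

The standard solution concept for teams that coordinate before play is the team-maxmin equilibrium with correlation (TMEcor) of Celli and Gatti (2018). Carminati et al. (2022) made the 2p0s tools available for it by replacing the team with a coordinator who issues *prescriptions*, each listing one action per private state. With $k$ private states and two actions, a single decision has $2^k$ prescriptions. This is prohibitive for the 1,326 hands of Texas hold'em, and it is doubly exponential in the horizon for agents who keep collecting private observations. We ask when a team game is close to a 2p0s game that avoids this cost, and what the cost then depends on.

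**Related Work.** Prescriptions come from the common-information approach of Nayyar et al. (2013). Zhang and Sandholm (2022) and Zhang et al. (2023) give more compact exact representations, which remain exponential in the number of private states. Carminati et al. (2026) unify this line and list abstraction among its open directions. Column generation (Celli and Gatti, 2018) instead calls an NP-hard best-response oracle.

The closest theorems concern *free games*: one-shot games with independent questions and no opponent. Aaronson et al. (2014) and Brandão and Harrow (2013) approximate their value in time $N^{O(\log N)}$. The former also prove a nearly matching lower bound and a subsampling theorem, building on Alon et al. (2003) and Barak et al. (2011). See Bernasconi et al. (2026) and Golowich (2026) for recent refinements. These results do not cover sequential play or an opponent.

We borrow several ideas. Conditioning on exchangeable copies to remove correlation follows Brandão and Harrow. Changing measure to independent observations goes back to Witsenhausen (1988). Solving sampled deals centrally is a familiar Bridge heuristic (Ginsberg, 2001). Our hard instances adapt the sum-check protocol (Lund et al., 1992), as used in communication complexity by Aaronson and Wigderson (2009) and Chakrabarti et al. (2015).

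**Original Contributions.** We introduce the *coupling* $D$ of a team, a quantity defined for every timeable game. Its logarithm behaves like the mutual information between teammates, whereas $\log k$ behaves like their entropy.

We then give a conversion that uses no prescriptions and does not read the payoffs. An explicit map turns every coordinator strategy into a team strategy with nearly the same outcome distribution against every opponent (Theorem 4.5). Approximate Nash equilibria of the converted game therefore give approximate TMEcor, including when two teams face each other (Theorem 4.6). To our knowledge, this is the first conversion with such a guarantee for arbitrary payoffs whose size is polynomial in the number of hands of a card game (Corollary 4.7).

Finally, we show that the exponent $L+1$ is optimal. This holds unconditionally for the number of clones (Theorem 5.2), and under Gap-ETH for the running time of any algorithm (Theorems 4.8 and 5.3). Each public signal thus multiplies the logarithm of the running time by $\log N$.

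## 2 Preliminaries

**Adversarial Team Games.** An adversarial team game (ATG) $\mathcal G$ is a finite extensive-form game with $N$ nodes. A team of $m$ members faces chance and an *opposing side*, which is a single player or another team. Every individual player has perfect recall. The team receives $u\in[0,1]$ and the opposing side receives $1-u$.

A *joint plan* specifies a pure strategy for each member. A *team strategy* $\mu$ is a distribution over joint plans, and strategies $y$ of the opposing side are defined likewise. The value is $\max_\mu\min_y u(\mu,y)$. A pair $(\mu,y)$ is an *$\alpha$-TMEcor* if

$$\max_{\mu'}u(\mu',y)-\min_{y'}u(\mu,y')\le\alpha .$$

In a 2p0s game we call such a pair an $\alpha$-Nash equilibrium.

**Rounds and Streets.** We describe play from the team's side. It lasts $T$ rounds, grouped into $L$ consecutive *streets*. At the start of street $j$, all members receive a *public signal* $s_j$. In round $h$, each member $i$ receives an observation $o_{i,h}$, and then the members simultaneously choose actions $a_{i,h}$. Chance and the opposing side may move arbitrarily in between.

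A member's *view* consists of the public signals and her own observations and actions so far. Her information sets are her views. A move seen by a teammate is simply part of that teammate's next observation.

Every timeable ATG has this form with $L=1$ and a trivial signal, after polynomial padding. At time $h$, a member who moves observes her information set, and the others observe a blank and pass. Using more streets is a modeling choice, and our bounds hold for any such choice.

We will also meet views that never occur in $\mathcal G$. From such a view on, the member passes and observes blanks. The *action length* of the team is

$$c=\sum_{i=1}^m\ln\big(\text{number of possible action sequences of member } i\big).$$

Each action sequence is determined by a node of the tree, so $c\le m\ln N$. If all actions come from a set of $A$ symbols, then also $c\le mT\ln A$.

**Controllers.** A *trajectory* $z=(s,o,a)$ lists all the signals, observations and actions of the team. A *controller* is a randomized rule that chooses each round's actions from the whole trajectory so far. We identify it with the probability $K(z)$ that it produces $a$ when fed $(s,o)$. Team strategies are special controllers.

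Fix a plan $y$ of the opposing side. A leaf with trajectory $z$ has probability $K(z)$ times a factor due to chance and $y$. Let $e_y(z)$ be the sum of these factors over the leaves with trajectory $z$. Then $z$ has probability $e_y(z)K(z)$, and the law of the leaf given $z$ does not depend on the controller.

We write $H$, $I$, $\mathrm{KL}$ and $\mathrm{TV}$ for entropy, mutual information, relative entropy and total variation distance. Logarithms are natural, and $[t]=\{1,\dots,t\}$.

## 3 Team Games with Simulators

### 3.1 Beyond Private States: Coupling

A *simulator* $p_i$ for member $i$ draws her next observation, among those used in $\mathcal G$, as a function of her own view. For a trajectory $z$, let $p(z)$ be the product, over members and rounds, of the probabilities that the simulators give to the observations in $z$. Simulators are part of the input.

**Definition 3.1 (Coupling).** The team is *$(D,\eta)$-coupled* if, for every plan $y$ of the opposing side, there is a distribution $q$ over the signal sequences of $\mathcal G$ such that, under every joint plan of the team,

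$$\Pr\big[\,e_y(z)>D\,q(s)\,p(z)\,\big]\le\eta .$$

It is *$D$-coupled* if this holds with $\eta=0$.

The definition compares the real game with one in which each member is simulated separately. Private chance events that the simulators reproduce cost nothing, and neither do independent public chance events placed in the signals. Payoffs play no role. Simulators of full support make every team $D$-coupled for some finite $D$.

### 3.2 Weakly Coupled Games

All proofs are in Appendix A.

**Proposition 3.2.**

1. *(Bounded information.)* Suppose that for every $y$ there is $q$ with $\mathbb E\ln\frac{e_y(z)}{q(s)p(z)}\le J$ under every joint plan. Then the team is $(e^{(J+1)/\eta},\eta)$-coupled for every $\eta>0$.
2. *(Card games.)* Suppose that cards are dealt on a fixed schedule from a shuffled deck, with $d$ cards in total going privately to the members or publicly to the board. Board cards form the signals. Members observe nothing else except at most $T$ public moves, each from a set of $A$ symbols. Then the team is $e^dA^{mT}$-coupled for suitable simulators, whatever the size of the deck.
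3. *(Separate sensors.)* Suppose that chance or the opponent secretly selects $\omega\in\Omega$, and that each member then interacts with her own partially observable environment determined by $\omega$. In addition, at fixed rounds the members receive $b$ bits in total, which may depend on anything. Then, with $L=1$, the team is $2^b|\Omega|^m$-coupled for suitable simulators, whatever the horizon.

To interpret item 1, take two members whose observations are unaffected by any player's actions. With a trivial signal and the true marginals as simulators, the expectation is the mutual information between their observations.

## 4 Clone Conversion Algorithm

### 4.1 Conversion Procedure

**Definition 4.1 (Clone game).** For $r\ge1$, the *clone game* $\mathcal G_r$ replaces the team with a perfect-recall coordinator, as in Algorithm 1. If the opposing side is a team, it is replaced in the same way.

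> **Algorithm 1: Clone Conversion (one play of $\mathcal G_r$)**
>
> 1. Create $r$ clones of each member $i$. Chance secretly and uniformly designates one of them as *real*, independently for each $i$.
> 2. Start a play of $\mathcal G$. Show each public signal to the coordinator and to all clones when it is issued.
> 3. In each round:
>    - The real clone of $i$ receives the observation of member $i$ in $\mathcal G$.
>    - Every other clone of $i$ receives an independent draw from $p_i$ at its own view.
>    - The coordinator sees all $mr$ observations and chooses an action for each clone.
>    - Member $i$ plays the action of her real clone in $\mathcal G$.
> 4. Assign the payoff obtained in $\mathcal G$.

The result is a 2p0s game with perfect recall. One play costs one play of $\mathcal G$ and fewer than $mr$ simulator runs per team.

Given the signals and the round, a clone has $N^{O(1)}$ possible views. Indeed, a view is determined by its longest prefix occurring in $\mathcal G$ and by the next observation. Hence $\mathcal G_r$ has $N^{O(mr)}$ nodes. We regard a coordinator strategy as defined on all signal sequences of $\mathcal G$ and all observations of the clones, extending it arbitrarily where necessary.

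For $r=1$ the members share all their information. For larger $r$, the coordinator would still like to tailor one member's action to another member's secret, but does not know which secret is the real one.

### 4.2 Strategic Equivalence

Fix a coordinator strategy $\kappa$ and a signal sequence $s$. In the *null experiment*, we run $\kappa$ on $s$ with all the clones simulated. We then relabel the clones of each member by an independent uniform permutation. Let $Q_s$ be the resulting law.

*Group* $g$ consists of the $m$ clones labeled $g$. For a set $S$ of groups, $X^S_j$ is the record of their observations and actions in street $j$. The records $X^S_{<j}$ and $X^S_{\le j}$ are defined accordingly. The law of the first $j$ streets depends only on $s_1,\dots,s_j$.

**Definition 4.2 (Mapping functions).** The map $\rho$ sends a joint plan to the coordinator plan in which every clone of member $i$ follows the plan of $i$. It extends linearly to team strategies.

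The map $\sigma$ depends on an integer $\lambda\ge4$ with $r\ge4\lambda^L$. It sends $\kappa$ to the following team strategy.

- Put $M_j=\lambda^{L+1-j}$. A correlation device draws independent uniform integers $n_j\in\{0,\dots,M_j-1\}$ for $j\in[L]$. It sets $t_j=n_j+\dots+n_L$ and $t_0=t_1$.
- At the start of street $j$, the device holds a record $W_j=X^{[t_{j-1}]}_{<j}$, which is empty for $j=1$. It draws $U_j=X^{[t_j]}_j$ from $Q_s(\cdot\mid W_j)$.
- During street $j$, member $i$ draws her action from the $Q_s$-law of the action of the clone of $i$ in group $r$. This law is conditioned on $W_j$, on $U_j$, and on that clone having her actual view. If the condition has probability zero, she acts uniformly.

The pair $(W_j,U_j)$ determines $W_{j+1}$. The device uses only the signals issued so far, so its draws can be made before play for every signal prefix. Thus $\sigma(\kappa)$ is a legitimate team strategy, and its tables can be computed from $\kappa$ in time $N^{O(mr)}$.

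The team's convention is therefore a list of example plays, and each member behaves as one more example would. The list shrinks from street to street. This is essential: the examples must be numerous enough to coordinate the members, yet too few to reveal the members' earlier secrets.

**Lemma 4.3.** Against every $y$, the strategies $\mu$ and $\rho(\mu)$ induce the same distribution over the leaves of $\mathcal G$.

**Lemma 4.4.** Let $r\ge\lambda^{L+1}$. Fix $\kappa$ and $s$. Let $Q'_s$ be the law of the trajectory when the team plays $\sigma(\kappa)$ with signals $s$ and simulated observations. Then

$$\mathrm{KL}\big(Q_s(X^{\{r\}}_{\le L})\,\big\|\,Q'_s\big)\le 5c/\lambda .$$

Lemma 4.4 is the core of the paper. A change of measure transfers it to the real game. From now on, for $\varepsilon\in(0,1]$, set

$$\lambda=\max\{4,\lceil 20cD/\varepsilon^2\rceil\}.$$

**Theorem 4.5.** Suppose that the team is $(D,\eta)$-coupled and $r\ge\lambda^{L+1}$. For every coordinator strategy $\kappa$ and every strategy $y$ of the opposing side in $\mathcal G$, the distributions over the leaves of $\mathcal G$ induced by $(\kappa,y)$ and by $(\sigma(\kappa),y)$ are within total variation distance $\varepsilon+\eta$.

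When there are two teams, let $m,c,D,L,\eta$ be upper bounds valid for both. For an opposing side consisting of one player, let $\rho$ and $\sigma$ be the identity.

**Theorem 4.6.** Suppose that each team is $(D,\eta)$-coupled and $r\ge\lambda^{L+1}$. If $(\kappa,\kappa')$ is an $\alpha$-Nash equilibrium of $\mathcal G_r$, then $(\sigma(\kappa),\sigma(\kappa'))$ is an $(\alpha+2\varepsilon+2\eta)$-TMEcor of $\mathcal G$. The values of the two games differ by at most $\varepsilon+\eta$.

Any exploitability guarantee obtained on $\mathcal G_r$, by no-regret learning, abstraction or subgame solving, therefore carries over to the team game.

### 4.3 Games with a Compact Conversion

**Corollary 4.7.**

1. For fixed $m,c,D,L$ and $\varepsilon$, games with $D$-coupled teams have a conversion of size $N^{O(1)}$ satisfying Theorem 4.6, and an $\varepsilon$-TMEcor can be computed in polynomial time. This includes the card games of Proposition 3.2 with fixed $m,d,A,T$, an arbitrary deck and arbitrary payoffs.
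2. Suppose that the game and the simulators are described by polynomial-size circuits and there are polynomially many rounds. Let $L$ be fixed, and let the teams be $D$-coupled with $D$ and $1/\varepsilon$ polynomial. Then the conversion also has a polynomial-size description. The value can be approximated within $\varepsilon$ in exponential time, and in polynomial space if there is no opponent.

Item 1 covers the Kuhn and Leduc benchmarks of Carminati et al. (2022) as the number of ranks grows. It needs no notion of similarity between hands.

Item 2 covers long-horizon sensor teams with fixed $m$, polynomial $|\Omega|$ and logarithmic $b$. Without a bound on $D$, the same problem is NEXP-hard even with one round and no opponent (Babai et al., 1991, together with the standard reduction to one round).

### 4.4 Faster Equilibrium Computation

Adding linear constraints to the coordinator's sequence form saves one factor of $\lambda$.

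**Theorem 4.8.** Suppose that each team is $(D,\eta)$-coupled. Then a $(2\varepsilon+2\eta)$-TMEcor can be computed in time $N^{O(m\lambda^L)}$ times a polynomial in the input bit length. For fixed $m,L,\varepsilon$, the first factor is

$$\exp\big(O(D^L\log^{L+1}N)\big).$$

## 5 Tightness of the Bounds

### 5.1 Game Instances

Fix positive integers $L,D,\ell$ and a field $\mathbb F$ of prime order between $10L$ and $20L$. Let $\varphi$ be a CNF formula with at most three literals per clause. Index its $n=D\ell^{L+1}$ variables by

$$x=(x_0,\dots,x_{L+1})\in[D]\times[\ell]^{L+1}.$$

The game $\mathcal G_\varphi$ has two members, Alice and Bob, and no opponent. Chance draws independent uniform vectors $\xi_1,\dots,\xi_L\in\mathbb F^\ell$.

- In street 1, Alice privately sees a uniformly random clause. She picks one of its literals, which requires some variable $x$ to take a value $v\in\{0,1\}$. She also picks $f_1\in\mathbb F^\ell$.
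- In street $j=2,\dots,L$, the public signal is $\xi_{j-1}$, and Alice picks $f_j\in\mathbb F^\ell$.
- In a final round of street $L$, Bob privately observes $(x_0,\xi_L)$ and picks $f_{L+1}\in\mathbb F^\ell$.

Nothing else is observed. The team wins payoff 1 if

$$f_1(x_1)=v\qquad\text{and}\qquad\langle\xi_j,f_j\rangle=f_{j+1}(x_{j+1})\quad\text{for all }j\in[L],$$

and receives 0 otherwise. With uniform simulators and uniform $q$, the only dependence comes from $x_0$, so the team is $D$-coupled.

**Lemma 5.1.**

1. For every assignment $\tau$, there is a joint plan that wins whenever Alice's clause is satisfied by $\tau$.
2. Fix a plan of Bob. Let $w(x,v)$ be Alice's best winning probability after picking a literal that requires $x$ to equal $v$. Then $w(x,0)+w(x,1)\le1.1$ for every $x$.

Thus Bob's plan commits the team to $D\ell^{L+1}$ bits, although the team's actions contain only $O(\ell)$ bits for fixed $L$.

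### 5.2 Lower Bounds

**Theorem 5.2.** For all $L,D,\ell$, there is a $D$-coupled two-member game with $L$ streets, action length $c\le(L+1)\ell\ln(20L)$ and value at most $0.55$, whose clone game has value at least $0.75$ for every $r\le D\ell^{L+1}/2$.

For fixed $L$, therefore, $\Omega(Dc^{L+1})$ clones are necessary. (For $L=1$, this exceeds the sample size linear in $c$ that Aaronson et al. (2014) quote for one-shot games. We do not use that estimate.)

Our remaining bounds assume *Gap-ETH* (Dinur, 2016; Manurangsi and Raghavendra, 2017). It states that there are $\gamma,\delta,C>0$ for which no $O(2^{\delta n})$-time algorithm distinguishes the following two cases, given a 3-CNF formula with $n$ variables and at most $Cn$ clauses:

- the formula is satisfiable;
- every assignment falsifies at least a $\gamma$ fraction of the clauses.

**Theorem 5.3.** Assume Gap-ETH. There is $\varepsilon_0>0$ such that every $L$ admits $a_L>0$ with the following property. No algorithm approximates within $\varepsilon_0$ the value of $D$-coupled two-member games with $L$ streets in time

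$$O\big(\exp(a_LD\ln^{L+1}N)\big).$$

This holds for each fixed $D\ge1$, and also on a family with $D=N^{\Theta(1)}$.

Theorems 4.8 and 5.3 match up to the constant in the exponent whenever $D$ is fixed. For $L=1$ they also match when $D$ grows polynomially with $N$.

In card games, our bound on $D$ is exponential in the number of public moves. The next result shows that public moves are a real source of hardness.

**Proposition 5.4.** Under Gap-ETH, approximating the value within some fixed constant requires time $2^{\Omega(D)}$ on a family of $D$-coupled two-member games with $N=\mathrm{poly}(D)$. In these games $L=1$, all actions are public, and only one member has private information.

## 6 Conclusions and Future Work

Private information alone does not make a team game hard to approximate. A coordinator who controls a few indistinguishable copies of each member is nearly equivalent to the team. The number of copies is governed by the length of the team's actions and by what its members learn in common. For fixed coupling, this gives the exact order of the exponent in the running time.

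Some limits remain. We have not evaluated the conversion experimentally, and the guaranteed number of clones is too large for long public auctions such as those of Bridge. For $L>1$, the dependence of the exponent on $D$ lies between $D$ and $D^L$. It would also be useful to choose simulators and the number of clones adaptively during learning.

## References

- Aaronson, S., Impagliazzo, R., and Moshkovitz, D. AM with multiple Merlins. *CCC*, 2014.
- Aaronson, S. and Wigderson, A. Algebrization: A new barrier in complexity theory. *ACM Trans. Comput. Theory*, 2009.
- Alon, N., Fernandez de la Vega, W., Kannan, R., and Karpinski, M. Random sampling and approximation of MAX-CSPs. *JCSS*, 2003.
- Babai, L., Fortnow, L., and Lund, C. Non-deterministic exponential time has two-prover interactive protocols. *Comput. Complexity*, 1991.
- Barak, B., Hardt, M., Holenstein, T., and Steurer, D. Subsampling mathematical relaxations and average-case complexity. *SODA*, 2011.
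- Bernasconi, M., Castiglioni, M., Celli, A., Farina, G., and Malavolta, G. A subsampling theorem for constraint satisfaction problems with large arity. arXiv:2608.00203, 2026.
- Brandão, F. and Harrow, A. Quantum de Finetti theorems under local measurements with applications. *STOC*, 2013.
- Carminati, L., Cacciamani, F., Ciccone, M., and Gatti, N. A marriage between adversarial team games and 2-player games. *ICML*, 2022.
- Carminati, L., Zhang, B. H., Cacciamani, F., Li, J., Farina, G., Gatti, N., and Sandholm, T. Efficient representations for team and imperfect-recall equilibrium computation. arXiv:2605.01841, 2026.
- Celli, A. and Gatti, N. Computational results for extensive-form adversarial team games. *AAAI*, 2018.
- Chakrabarti, A., Cormode, G., McGregor, A., Thaler, J., and Venkatasubramanian, S. Verifiable stream computation and Arthur–Merlin communication. *CCC*, 2015.
- Dinur, I. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. *ECCC*, 2016.
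- Ginsberg, M. GIB: Imperfect information in a computationally challenging game. *JAIR*, 2001.
- Golowich, N. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136, 2026.
- Koller, D., Megiddo, N., and von Stengel, B. Fast algorithms for finding randomized strategies in game trees. *STOC*, 1994.
- Lund, C., Fortnow, L., Karloff, H., and Nisan, N. Algebraic methods for interactive proof systems. *JACM*, 1992.
- Manurangsi, P. and Raghavendra, P. A birthday repetition theorem and complexity of approximating dense CSPs. *ICALP*, 2017.
- Nayyar, A., Mahajan, A., and Teneketzis, D. Decentralized stochastic control with partial history sharing. *IEEE Trans. Autom. Control*, 2013.
- Witsenhausen, H. Equivalent stochastic control problems. *Math. Control Signals Systems*, 1988.
- Zhang, B. H., Farina, G., and Sandholm, T. Team belief DAG. *ICML*, 2023.
- Zhang, B. H. and Sandholm, T. Team correlated equilibria in zero-sum extensive-form games via tree decompositions. *AAAI*, 2022.

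## A Proofs Omitted from the Main Paper

### Proof of Proposition 3.2

*Item 1.* Fix a joint plan $K$ and put $\Lambda=e_y(z)/(q(s)p(z))$. Since $qpK$ is a probability distribution, $\mathbb E[1/\Lambda]\le1$. The negative part of $\ln\Lambda$ is at most $1/\Lambda$, so $\mathbb E[(\ln\Lambda)_+]\le J+1$. Markov's inequality gives the claim.

*Item 2.* Let the deck have $M$ cards. The simulators and $q$ draw each card uniformly from the full deck, and the simulators draw each observed move uniformly. For a trajectory of the game,

$$q(s)p(z)\ge M^{-d}A^{-mT},\qquad e_y(z)\le\frac1{M(M-1)\cdots(M-d+1)}\le\frac{d^d}{d!\,M^d}\le\frac{e^d}{M^d}.$$

If suits are indistinguishable, sum both bounds over the suit assignments consistent with $z$.

*Item 3.* Let $e_i(z_i\mid\omega)$ be the probability of the observations that member $i$ receives from her environment, given her actions and $\omega$. Then

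$$e_y(z)\le\sum_\omega\prod_i e_i(z_i\mid\omega)\le\prod_i\sum_\omega e_i(z_i\mid\omega).$$

Let each simulator draw its own uniform $\omega$, run the corresponding environment, and draw the extra bits uniformly. By conditioning, this defines a kernel depending only on the member's view. The right-hand side equals $2^b|\Omega|^mp(z)$. ∎

### Proof of Lemma 4.3

Under $\rho$ of a joint plan, each real clone has the same view as its member and takes the same action. The claim for team strategies follows by averaging. ∎

### Proof of Lemma 4.4

Fix $\kappa$ and $s$. All entropies are taken under $Q=Q_s$, and we write a superscript $g$ for $\{g\}$. For a set $S$ of groups, let $O^S_h$ and $A^S_h$ be their observations and actions in round $h$. Let $B^S_h$ be their entire record before round $h$. Let $A_{i,h}$ be the action of member $i$'s clone in group $r$, and let $V_{i,h}$ be that clone's view when choosing it.

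The null experiment has two properties.

- **(S)** Its law is invariant under permuting the labels of the clones of any one member.
- **(F)** Given all records before round $h$, the observations in round $h$ are independent. Each follows the simulator at that clone's own view.

When we consider street $j$, sums over $h$ range over its rounds. Define

$$c_j=\sum_h\sum_i H(A_{i,h}\mid V_{i,h}).$$

A view contains the clone's earlier actions, so the chain rule gives $\sum_jc_j\le c$. Since $\lambda\ge4$, we also have $t_j\le\frac43M_j$ and $t_1\le r/3$.

**Step 1: decomposition.** Fix $n_1,\dots,n_L$. Let $Q'$ be the joint law of the device's records and the team's trajectory under $\sigma(\kappa)$ with simulated observations. We identify this trajectory with the record of group $r$.

Let $d_j$ be the relative entropy of the $Q$-law of $(W_{j+1},X^r_{\le j})$ with respect to its $Q'$-law, with $d_0=0$. Write $W=W_j$ and $U=U_j$. The pair $(W_{j+1},X^r_{\le j})$ is a function of $(W,X^r_{<j},U,X^r_j)$. Data processing and the chain rule give

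$$d_j\le d_{j-1}+\alpha_j+\beta_j+\gamma_j,$$

where

$$
\begin{aligned}
\alpha_j&=I(U;X^r_{<j}\mid W),\\
\beta_j&=\sum_h\big[H(O^r_h\mid B^r_h)-H(O^r_h\mid W,U,B^r_h)\big],\\
\gamma_j&=\sum_h\Big[\sum_iH(A_{i,h}\mid W,U,V_{i,h})-H(A^r_h\mid W,U,B^r_h,O^r_h)\Big].
\end{aligned}
$$

The three terms correspond to the three kinds of draws in $Q'$. The device draws $U$ from $Q(\cdot\mid W)$. The observations follow the simulators, which by (F) is the law $Q(\cdot\mid B^r_h)$. The members draw their actions independently from $Q(A_{i,h}\mid W,U,V_{i,h})$.

**Step 2: only actions carry information.** Put $S=[t_j]$ and $E=\sum_hH(O^S_h\mid B^S_h)$. For every $S'\supseteq S$,

$$E\le H(U\mid X^{S'}_{<j})\le E+t_jc_j. \tag{1}$$

To see this, expand $U$ round by round. By (F), the observations contribute exactly $E$. The actions contribute a nonnegative amount. By subadditivity and (S), this amount is at most $t_jc_j$.

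**Step 3: the term $\alpha_j$.** We have $\alpha_1=0$. For $j\ge2$, fix $t=t_j$ and write $n=n_{j-1}$. By (S),

$$\alpha_j=H(U\mid X^{[t+n]}_{<j})-H(U\mid X^{[t+n+1]}_{<j}).$$

The sum over $n=0,\dots,M_{j-1}-1$ telescopes and is at most $tc_j$ by (1). Averaging over the device's integers gives

$$\mathbb E\,\alpha_j\le\frac{4M_j}{3M_{j-1}}c_j=\frac{4c_j}{3\lambda}. \tag{2}$$

**Step 4: the term $\beta_j$.** Let $R=[r]\setminus[t_{j-1}]$, so that $|R|\ge2r/3$. By (S), replacing group $r$ with any group in $R$ leaves $\beta_j$ unchanged. Sum over these groups. Apply (F) to the first entropy in $\beta_j$, and subadditivity and conditioning to the second. This gives

$$|R|\,\beta_j\le\Delta:=\sum_h\big[H(O^R_h\mid B^R_h)-H(O^R_h\mid W,U,B^R_h)\big].$$

Put $Y=X^{[r]}_{<j}=(W,X^R_{<j})$ and $F=\sum_hH(A^R_h\mid W,U,B^R_h,O^R_h)$. We expand $H(U,X^R_j\mid Y)$ in two orders.

First expand it chronologically. By (F), the observations contribute $E+\sum_hH(O^R_h\mid B^R_h)$. The variables preceding the actions in round $h$ are determined by $(W,U,B^R_h,O^R_h)$, so the actions contribute at least $F$. Hence

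$$H(U,X^R_j\mid Y)\ge E+\sum_hH(O^R_h\mid B^R_h)+F.$$

Next reveal all of $U$ first, and then $X^R_j$ chronologically:

$$H(U,X^R_j\mid Y)=H(U\mid Y)+\sum_hH(O^R_h\mid W,U,B^R_h)+F.$$

Comparing the two expressions and using (1), we get $\Delta\le H(U\mid Y)-E\le t_jc_j$. Therefore

$$\beta_j\le\frac{2M_jc_j}{r}. \tag{3}$$

For $r\ge\lambda^{L+1}$, this is at most $2c_j/\lambda$.

**Step 5: the term $\gamma_j$.** Let $X^{-i,g}_{\le j}$ be the record of group $g$ with member $i$ omitted. Put $g=t_{j-1}+1<r$. Then

$$
\begin{aligned}
H(A^r_h\mid W,U,B^r_h,O^r_h)
&\ge\sum_iH(A_{i,h}\mid W,U,V_{i,h},X^{-i,r}_{\le j})\\
&=\sum_iH(A_{i,h}\mid W,U,V_{i,h},X^{-i,g}_{\le j})\\
&\ge\sum_iH(A_{i,h}\mid W,U,V_{i,h},X^{g}_{\le j}).
\end{aligned}
$$

The first inequality is the chain rule over members followed by extra conditioning. The equality uses (S), swapping labels $r$ and $g$ for every member except $i$. The last inequality is again extra conditioning.

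Fix $n=n_{j-1}$, with $n_0=0$, and define

$$\phi_{i,h}(t)=H\big(A_{i,h}\mid V_{i,h},\,X^{[t]}_{\le j},\,X^{[t+n]}_{<j}\big).$$

By (S), the $i$-th term in the last sum above is $\phi_{i,h}(t_j+1)$. Thus

$$\gamma_j\le\sum_{h}\sum_i\big[\phi_{i,h}(t_j)-\phi_{i,h}(t_j+1)\big].$$

Average over $n_j$ with the other integers fixed. Then $t_j$ ranges over $M_j$ consecutive values and the sum telescopes. Since $0\le\phi_{i,h}\le H(A_{i,h}\mid V_{i,h})$,

$$\mathbb E\,\gamma_j\le c_j/M_j\le c_j/\lambda. \tag{4}$$

**Step 6: conclusion.** By (2)–(4),

$$\mathbb E\,d_L\le\Big(\frac43+2+1\Big)\frac c\lambda\le\frac{5c}\lambda.$$

The $Q$-law of $X^r_{\le L}$ does not depend on the device's integers, and $Q'_s$ is the average of its $Q'$-laws. Data processing and convexity of relative entropy complete the proof. ∎

### Proof of Theorem 4.5

By convexity, we may assume that $y$ is a plan. Let $q$ be given by Definition 3.1.

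The real designations, the other clones and $\kappa$ together form a controller $K$ for the real members. Feeding this controller simulated observations produces the null experiment. Relabel the clones of each member uniformly, subject to the real clone receiving label $r$. The designations are uniform and independent of the null run, so this is a uniform relabeling. Thus group $r$ has law $pK$ under $Q_s$.

Likewise $Q'_s=pK'$, where $K'$ is the controller of $\sigma(\kappa)$. Squared Hellinger distance is at most relative entropy, so Lemma 4.4 gives

$$\sum_zq(s)p(z)\big(\sqrt{K'(z)}-\sqrt{K(z)}\big)^2\le5c/\lambda. \tag{5}$$

The law of the leaf given $z$ is the same for both controllers. Hence the distance we must bound is

$$\sum_ze_y(z)\,\big(K'(z)-K(z)\big)_+.$$

Call $z$ *good* if $e_y(z)\le Dq(s)p(z)$. The other trajectories contribute at most their probability under $K'$. This is at most $\eta$, because $K'$ is a team strategy.

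On good trajectories, use $(K'-K)_+\le2\sqrt{K'}\,|\sqrt{K'}-\sqrt K|$. By Cauchy–Schwarz and (5), their contribution is at most

$$2\Big(\sum_ze_yK'\Big)^{1/2}\Big(\sum_{z\text{ good}}e_y\big(\sqrt{K'}-\sqrt K\big)^2\Big)^{1/2}\le2\sqrt{5cD/\lambda}\le\varepsilon .\qquad∎$$

### Proof of Theorem 4.6

Put $\delta=\varepsilon+\eta$. By Lemma 4.3 and Theorem 4.5, for all strategies $\mu,y$ of $\mathcal G$,

$$u(\sigma(\kappa),y)\ge u(\kappa,\rho(y))-\delta,\qquad u(\mu,\sigma(\kappa'))\le u(\rho(\mu),\kappa')+\delta. \tag{6}$$

Since $u(\rho(\mu),\kappa')-u(\kappa,\rho(y))\le\alpha$, the first claim follows by subtraction. Applying (6) to an exact equilibrium gives the bound on the values. ∎

### Proof of Corollary 4.7

In item 1, $r$ is constant, so $\mathcal G_r$ has polynomial size. Solve it by the sequence-form linear program (Koller et al., 1994) and apply Theorem 4.6 with $\varepsilon/2$. For card games, Proposition 3.2 and the bound $c\le mT\ln A$ make all the parameters constant.

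In item 2, allow every string of the prescribed length as an action at every view, including views that do not occur in $\mathcal G$. The proofs above are unaffected, and $c$ is polynomial. We can therefore take $r$ to be a polynomially bounded power of two. Algorithm 1 then gives a polynomial-size description of $\mathcal G_r$.

Its tree has exponential size, so the sequence-form program takes exponential time. Without an opponent, perform backward induction depth-first over the coordinator's histories. Histories have polynomial length, and their probabilities can be computed by enumerating the random bits. This uses polynomial space. ∎

### Proof of Theorem 4.8

Take $r=4\lambda^L$. For each first signal, each round $h$ of street 1, and all values $\mathbf x,\mathbf b,\mathbf o$, impose

$$Q\big(X^{[r-1]}_1=\mathbf x,\,B^r_h=\mathbf b,\,O^r_h=\mathbf o\big)=p(\mathbf o\mid\mathbf b)\;Q\big(X^{[r-1]}_1=\mathbf x,\,B^r_h=\mathbf b\big). \tag{7}$$

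Here $p(\mathbf o\mid\mathbf b)$ is the product of the simulator probabilities in round $h$. There are $N^{O(mr)}$ such constraints. They are linear in the sequence form of $\kappa$, taken over all the histories on which $\kappa$ is defined.

Under $\rho$ of a joint plan, the groups evolve independently, so (7) holds. By linearity it holds for every $\rho(\mu)$.

If $\kappa$ satisfies (7), then $\beta_1=0$ in the proof of Lemma 4.4, because $U_1$ is a function of $X^{[r-1]}_1$. For $j\ge2$, inequality (3) gives $\beta_j\le c_j/(2\lambda)$. Inequalities (2) and (4) are unchanged. Thus the conclusions of Lemma 4.4 and Theorem 4.5 hold for these strategies with this smaller $r$.

Restrict each coordinator's sequence-form polytope by (7), and compute a saddle point by linear programming. The proof of Theorem 4.6 uses only deviations of the form $\rho(\mu)$ and $\rho(y)$, and these remain feasible. Applying $\sigma$ therefore gives a $(2\varepsilon+2\eta)$-TMEcor. The total cost is $N^{O(mr)}$ times a polynomial in the bit length. The last bound follows from $c\le m\ln N$. ∎

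### Proof of Lemma 5.1

*Item 1.* Regard $\tau_0=\tau$ as taking values in $\mathbb F$, and define

$$\tau_j(x_0;x_{j+1},\dots,x_{L+1})=\sum_{t=1}^{\ell}\xi_j(t)\,\tau_{j-1}(x_0;t,x_{j+1},\dots,x_{L+1}).$$

Alice picks a literal satisfied by $\tau$ if there is one. The team plays

$$f_j=\tau_{j-1}(x_0;\,\cdot\,,x_{j+1},\dots,x_{L+1}),\qquad j=1,\dots,L+1.$$

For $j\le L$, this needs only $x$ and $\xi_1,\dots,\xi_{j-1}$, which Alice knows. The last vector needs only $x_0$ and $\xi_1,\dots,\xi_L$, which Bob knows. All the winning equations follow from the definition of $\tau_j$.

*Item 2.* Run two deterministic continuations of Alice, for $(x,0)$ and $(x,1)$, on the same vectors $\xi_j$. Call their choices $f_j$ and $f'_j$. Bob has the same view in both runs, so $f_{L+1}=f'_{L+1}$.

If both runs win, then $f_1\ne f'_1$. Let $j\le L$ be the last index with $f_j\ne f'_j$. The winning equations imply $\langle\xi_j,f_j-f'_j\rangle=0$.

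For each fixed $j$, the vectors $f_j,f'_j$ are independent of $\xi_j$. The probability that they differ and satisfy this equation is therefore at most $1/|\mathbb F|$. Both runs win with probability at most $L/|\mathbb F|\le0.1$, so their winning probabilities sum to at most $1.1$. ∎

### Proof of Theorem 5.2

Let $\varphi$ consist of all $2n$ unit clauses. By Lemma 5.1(2), the value of $\mathcal G_\varphi$ is at most $0.55$. Its action length is $(L+1)\ell\ln|\mathbb F|$.

In the clone game, the coordinator first sees the $r$ clauses of Alice's clones. The coordinator chooses an assignment $\tau$ satisfying every one of them whose negation is absent. All clones then follow the plan of Lemma 5.1(1) for $\tau$.

The real members win unless another clone holds the negation of the real clause. This has probability at most $(r-1)/(2n)\le1/4$. ∎

### Proof of Theorem 5.3

If $\varphi$ is satisfiable, then $\mathcal G_\varphi$ has value 1. Suppose instead that every assignment falsifies at least a $\gamma$ fraction of the clauses.

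Fix a plan of Bob, and assign to each variable $x$ a value maximizing $w(x,\cdot)$. In a clause falsified by this assignment, every literal requires the other value. By Lemma 5.1(2), Alice wins on that clause with probability at most $0.55$. The value is thus at most $1-0.45\gamma$. Approximation within $\varepsilon_0=0.2\gamma$ distinguishes the two cases.

Now take a formula with $n$ variables and at most $Cn$ clauses. For fixed $D$, choose the least $\ell$ with $D\ell^{L+1}\ge n$, and add unused variables. For large $n$, we have $D\ell^{L+1}\le2^{L+1}n$. Also

$$N=O\big(Ln\,|\mathbb F|^{(2L+1)\ell}\big),$$

so $\ln N=O_L(\ell)$ for large $n$. Consequently $D\ln^{L+1}N\le C_Ln$, where $C_L$ does not depend on $D$. The game can be built in time $2^{o(n)}$. An algorithm as in the statement, with sufficiently small $a_L$, would contradict Gap-ETH.

For the second family, take $D=2^\ell$ with the least $\ell$ such that $2^\ell\ell^{L+1}\ge n$. Then $\ln N=\Theta_L(\ell)$, so $D=N^{\Theta(1)}$. Again $D\ln^{L+1}N=O_L(n)$, and the same argument applies. ∎

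### Proof of Proposition 5.4

Take a formula with $n$ variables and at most $Cn$ clauses. Alice privately sees a uniformly random clause and publicly names a variable. Bob then announces a bit. The team wins if giving that value to that variable satisfies the clause.

Bob's plans are exactly the assignments, so the value is the largest satisfiable fraction of clauses. The tree has $O(n^2)$ nodes. Simulating Alice's clause and Bob's observation uniformly makes the team $n$-coupled. Gap-ETH gives the claim with $D=n$. ∎
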